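\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\title{\bf On the density of vacancies in dense packings\\ of long rods on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for hard rods of large length $k$ on the square lattice, the density of vacant sites is at least $(21\,k\ln k\,\ln\ln k)^{-2}$ at all activities $z\le[k/(\theta_0\ln k)]^k$, where $\theta_0<1$ is a constant. This range extends exponentially far beyond the activity at which the nematic phase is predicted to give way to the high-density phase. The conjecture of Shah, Dhar and Rajesh, that the vacancy density falls there below every power of $1/k$, is therefore false. The proof exhibits a dense state with sparse, freely placed vacancies, whose pressure exceeds that of both the aligned and the fully packed states.
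\end{abstract}

\section{Introduction}

Since the work of Onsager \cite{Ons} and Flory \cite{Flo}, hard rods have been the standard example of ordering driven by entropy alone. On a lattice the outcome depends on the length $k$ of the rods. Dimers have no transition at finite activity \cite{HL}. For $k\ge7$ on the square lattice, Ghosh and Dhar \cite{GD} found a nematic phase in simulations, and argued that it ends at a second transition close to full packing. The nematic phase was established for large $k$ by Disertori and Giuliani \cite{DG}, and for $k\ge10^{72}$ by He \cite{He}.

Much less has been proved about the second transition, although it is seen in simulations \cite{KRDS}. Ghosh and Dhar estimated its position by comparing the aligned state with a slightly diluted full packing. They suggested that in the dense phase the vacancies may be bound in groups of $k$. The entropy per site at full packing is asymptotic to $k^{-2}\ln k$ \cite{GP,GD,DR}. Using this, Shah, Dhar and Rajesh \cite{SDR} gave a quantitative theory for large $k$. They conjectured that the transition is of first order, that it occurs at $z^{1/k}=[1+o(1)]\,k/\ln k$, and that the vacancy density jumps from about $k^{-2}\ln k$ to a value smaller than every power of $1/k$.

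In this paper we disprove this conjecture. We show that well beyond the predicted transition the vacancy density is still at least $k^{-2}$, up to logarithms. We first construct a state in which vacancies are an essential source of entropy. We then show that configurations with very few vacancies cannot compete with it. The second step starts from the observation of Gagunashvili and Priezzhev \cite{GP} that a full packing is determined by the rods covering one sublattice. All results concern very large $k$, and we do not determine the order of the transition.

\section{Model}

We place non-overlapping $k\times1$ and $1\times k$ rods, called H-rods and V-rods, inside an $L\times L$ box. Here $L$ is a multiple of $k$, and we put $N=L^2/k^2$. An H-square is a $k\times k$ square made of $k$ H-rods, and a V-square is defined similarly.

Let $\Omega(n)$ be the number of configurations with $n$ vacant sites. An activity $z$ per rod is equivalent to a weight $w=z^{-1/k}$ per vacancy. We define
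\begin{equation}
g(w)=\lim_{L\to\infty}\frac1N\ln\sum_n\Omega(n)w^n,\qquad
\epsilon(w)=\liminf_{L\to\infty}\frac{\langle n\rangle}{L^2}.
\end{equation}
The first limit exists because packings of adjacent boxes can be joined. The pressure is $k^{-1}\ln z+k^{-2}g(w)$, and the vacancy density $\epsilon(w)$ is nondecreasing in $w$.

The entropy per site at full packing is $g(0)/k^2$. If only H-rods are allowed, $g$ is replaced by
\begin{equation}
g_{nem}(w)=k^2\ln\lambda=kw\,[1+O(w)],\qquad \lambda^k=w\lambda^{k-1}+1,\quad\lambda\ge1 .
\end{equation}
The tangent construction of \cite{SDR} amounts to setting $g(w)=\max\{g_{nem}(w),g(0)\}$. Let $w^*$ be the transition point, and $\epsilon_1>\epsilon_2$ the coexisting vacancy densities. Since $g(0)/\ln k\to1$, eqs.~(20) and (21) of \cite{SDR} state that as $k\to\infty$,
\begin{equation}\label{conj}
\frac{kw^*}{\ln k}\to1,\qquad k^a\,\frac{\epsilon_2}{\epsilon_1}\to0\quad\text{for every }a>0 .
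\end{equation}

Throughout, $m=\ln\ln k$. The letters $C$ and $c$ in estimates denote positive absolute constants, which may change from line to line. We take $L\to\infty$ first, at fixed large $k$.

\section{Results for long rods}

\begin{theorem}\label{main}
There is a constant $\theta_0<1$ such that, for all sufficiently large $k$ and all $w\ge\theta_0k^{-1}\ln k$,
\[
\epsilon(w)\ge\frac1{(21\,k\,\ln k\,\ln\ln k)^2}.
\]
In particular, the conjecture (\ref{conj}) is false on the square lattice.
\end{theorem}

This follows from the next two estimates, in which $C_1$ and $C_2$ are positive absolute constants and $k$ is sufficiently large.

\begin{theorem}\label{low}
If $m^{-1/3}\le\kappa\le1/2$ and $w=(1-\kappa)k^{-1}\ln k$, then
\[
g(w)\ge\ln\frac{k}{m-\ln(1/\kappa)+C_1}.
\]
\end{theorem}

\begin{theorem}\label{up}
If $1/k\le\eta\le1$, then
\[
\limsup_{L\to\infty}\frac1N\ln\sum_{n\le\eta N}\Omega(n)\le\ln\frac{k}{m-C_2}+21\sqrt\eta\,\ln k .
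\]
\end{theorem}

The term $\ln(1/\kappa)$ is the gain due to the vacancies. For small $\kappa$ it outweighs both $C_1$ and $C_2$.

\section{A dense state with free vacancies}

Here we prove Theorem \ref{low}. We use the fully packed strips of height $k$ of Ghosh and Dhar, separated by single rows of H-rods and vacancies, which we call chains. A strip can step up past a chain wherever a rod of that chain begins. If the rods in successive chains are staggered, a strip can climb through many chains and choose where to stop. Vacancies do not disturb the staggering. They make the chains cheaper, so that more chains can be used and each stop has more choices.

Put $\nu=m-\ln(1/\kappa)+C_1$, $\Lambda=k/\nu$, and
\begin{equation}
\ell=\lceil\nu\rceil,\qquad h=\lceil\kappa^{-2}\rceil,\qquad B=\lceil h/w\rceil,\qquad
R=\Big\lfloor\frac{k}{\kappa\ell\ln k}\Big\rfloor .
\end{equation}
We must show that $g(w)\ge\ln\Lambda$. We first build configurations of the whole plane.

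\paragraph{Chains.}
For $j,a\in\Z$, rod $a$ of chain $j$ begins in column
\[
X_j(a)=ka+(h+1)j+v_j(a),
\]
where $v_j(a+1)-v_j(a)\in\{0,1\}$ and $v_j(qB)=qh$ for all $q\in\Z$. Thus each block of $B$ rods carries $h$ vacancies, placed in any of $\binom Bh$ ways. Since $|v_{j+1}(a)-v_j(a)|\le h$, the function $X_j(a)$ is strictly increasing in both $j$ and $a$.

\paragraph{Strips.}
For $s,t\in\Z$ choose any integers
\[
p_{s,t}\in\big((2s+t)R,\ (2s+t+1)R\big],\qquad
a_{s,t}\in\big[\ell t,\ \ell t+\lfloor\sqrt\ell\rfloor\big).
\]
Strip $s$ passes chain $j$ in column
\[
x_s(j)=X_j(a_{s,t}),\qquad\text{where } p_{s,t-1}<j\le p_{s,t}.
\]
This is strictly increasing in $j$. Since $p_{s,t}<p_{s+1,t-1}$, strip $s+1$ passes each chain at a smaller value of $t$ than strip $s$ does. Hence $x_{s+1}(j)<x_s(j)$, and $P_s(x)=\max\{j:x_s(j)\le x\}$ is nondecreasing in $s$.

In column $x$, give strip $s$ the rows $P_s(x)+ks+1,\dots,P_s(x)+ks+k$. Give chain $j$ the row $j+ks$, where $P_{s-1}(x)<j\le P_s(x)$. Every site is assigned exactly once. A chain changes its row only where one of its rods begins, so its rods are straight.

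Starting from column $x_s(p_{s,t})$, strip $s$ stays level for more than $k\ell'$ columns, where $\ell'=a_{s,t+1}-a_{s,t}$. Fill the first $k\ell'$ of these with $k$ V-rods and $\ell'-1$ H-squares, in any order that begins with a V-rod. We call this rectangle a brick. Put a V-rod in every column of the strip outside its bricks.

Different choices give different configurations, provided they differ in finitely many places. Indeed, suppose that some $P_s$ differ, and take the first column where this happens. In one configuration the strip has just risen by one row and contains a V-rod there. In the other it has not risen, and this V-rod is absent. If all the $P_s$ agree, the configuration shows the contents of every chain. It then determines the $X_j$, the $a_{s,t}$, the $p_{s,t}$ and the fillings of the bricks.

\paragraph{The weight.}
Let $k'=k+h/B$. Rod $a$ of chain $j$ lies within a bounded distance of the point
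\[
\Big(k'a+(h+1)j,\ \ j+\frac k2\Big(\frac jR-\frac a\ell\Big)\Big).
\]
There is one brick for every $2R\ell$ pairs $(a,j)$. The determinant of this linear map therefore gives the area per brick as
\begin{equation}
A=kk'\ell+2R\ell k'+kR(h+1).
\end{equation}
Each choice affects a bounded region. We vary those which affect only the inside of the box, freeze the others, and delete the rods that cross the boundary. The boundary changes the logarithm of the total weight by $O(L)$.

Since $|\ell'-\nu|\le\sqrt\ell+1$, Stirling's formula shows that the number of fillings of a brick is
\[
\binom{k+\ell'-2}{\ell'-1}\ge\frac{\Lambda^{\ell'}}k\,\frac{\nu^{\ell'}}{(\ell'-1)!}
\ge\frac{c\sqrt\nu\,e^\nu}k\,\Lambda^{\ell'} .
\]
The lengths $\ell'$ telescope along each strip, with mean $\ell$. There are $R\lfloor\sqrt\ell\rfloor$ choices of $(p_{s,t},a_{s,t})$. Thus $g(w)\ge k^2W/A$, where
\begin{equation}
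W=\ln\frac{cR\nu e^\nu}k+\ell\ln\Lambda+2R\ell\psi,\qquad
\psi=\frac1B\ln\Big[\binom Bhw^h\Big].
\end{equation}
We have $(B-h)w\ge h(1-w)$, $h!\le e\sqrt h\,(h/e)^h$ and $1+\frac12\ln h\le\sqrt h\le\kappa h$. These give $B\psi\ge h(1-\kappa-2w)$. As $h/B\ge w(1-w)$, it follows that $k\psi\ge(1-3\kappa)\ln k$.

For large $k$ we also have $k'-k\le w$, $(k'/k)\ln\Lambda\le\ln k$, and $h+1\le2\kappa\ell$. The last inequality uses $\kappa\ge m^{-1/3}$. Since $e^\nu=\kappa e^{C_1}\ln k$, we obtain
\[
W-\frac A{k^2}\ln\Lambda\ \ge\ \ln\frac{cR\nu e^\nu}k-\frac{8R\kappa\ell\ln k}k-1\ \ge\ C_1+\ln\frac c2-9 .
\]
This is positive if $C_1$ is large enough, which proves Theorem \ref{low}.

\section{The entropy near full packing}

Choose one of the $k^2$ translates of $k\Z^2$. Call its $N$ sites in the box sample points, and the rows and columns through them sample lines. A rod covering a sample point is a sample rod. The \emph{sample data} specify the rod, if any, covering each sample point. Once the translate is chosen, we use coordinates in which it is $k\Z^2$. We assume $1/k\le\eta\le1$, and prove two lemmas.

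\begin{lemma}\label{rec}
Given the sample data and a set of $n\le\eta N$ vacancies, there are at most $k^{15\sqrt\eta N}$ ways to complete the configuration.
\end{lemma}

\begin{lemma}\label{list}
There is a list of at most $k^{2\eta N}[k/(m-C_2)]^Ne^{o(N)}$ entries, each consisting of a translate and sample data on it, such that every configuration with at most $\eta N$ vacancies agrees with some entry.
\end{lemma}

The set of vacancies can be chosen in at most $(ek^2/\eta)^{\eta N}\le k^{4\eta N}$ ways. Multiplying the three bounds gives Theorem \ref{up}.

\subsection{Reconstruction from the sample data}

Without vacancies there is at most one completion \cite{GP}. With vacancies, rods can slide around closed loops. We describe these loops as in Temperley's correspondence between dimers and trees \cite{Tem}, and then show that few of them can slide independently. In this subsection sites are points of the plane.

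\paragraph{Cycles.}
A \emph{pin} is an occupied site on a sample line which is not covered by a sample rod. The pins are the same in all completions. Every rod other than a sample rod covers exactly one pin, and is perpendicular to the sample line there.

For $1\le\alpha,\beta\le k-1$, consider the square grid with vertices $(\alpha,\beta)+k\Z^2$. Each of its edges crosses one sample line. If the crossing is at a pin, the rod through that pin covers exactly one end of the edge. A completion thus gives a bijection from the edges carrying pins to the occupied vertices.

A \emph{cycle} will mean a simple closed path of such edges, with all its vertices occupied. A completion assigns each edge of a cycle to its clockwise end, or each to its anticlockwise end. We call this the \emph{sense} of the cycle. Starting from any vertex of a cycle, the bijection traces out the whole cycle. So distinct cycles of one grid are disjoint, and all the grids together have at most $k^2N$ cycles. Two bijections of this kind differ only by reversing cycles. A completion is therefore determined by the senses of all cycles.

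Call a set of cycles \emph{independent} if every combination of their senses occurs in some completion. We use the following observation.
\begin{quote}
$(*)$ If a site lies on a horizontal edge of a cycle, ends included, then one of the two senses forces it to be covered by an H-rod. The same holds for vertical edges and V-rods.
\end{quote}
This holds because the site lies between the pin and one end of the edge.

If two cycles meet, some site lies on a horizontal edge of one and a vertical edge of the other. To find it when they overlap along a line, follow the overlap to the first corner. By $(*)$, one combination of senses is then impossible. Hence \emph{independent cycles are disjoint}. Also by $(*)$, no vacancy lies on a cycle for which both senses occur.

\paragraph{Charges.}
For the grid $(\alpha,\beta)$ define, with congruences modulo $k$,
\[
f(x,y)=(\mathbf 1_{x\equiv\alpha}-\mathbf 1_{x\equiv0})(\mathbf 1_{y\equiv\beta}-\mathbf 1_{y\equiv0}).
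\]
This is $+1$ at each vertex of the grid, $-1$ at one site of each edge, and $+1$ at one site of each face. A rod meeting the support of $f$ contains exactly two of its sites, of opposite signs. We call this pair a \emph{link}.

On a cycle of this grid, the vertices and pins are linked to each other. The sites of the support strictly inside it are vacant or linked to each other. By Euler's formula the sum of $f$ over these sites is $1$. Consequently
\begin{equation}\label{charge}
\sum_{\text{vacancies inside the cycle}}f=1 .
\end{equation}
In particular, every cycle encloses a vacancy.

Now let $\Gamma$ be a cycle of any grid, for which both senses occur. Suppose that the sum of $f$ over the vacancies inside $\Gamma$ is nonzero. We claim that \emph{some cycle $\Gamma^*$ of the grid $(\alpha,\beta)$ meets $\Gamma$, and the senses of $\Gamma$ and $\Gamma^*$ determine each other.}

Let $I$ be the set of sites $(x,y)$ with $(x+\frac12,y+\frac12)$ inside $\Gamma$. It is a union of $k\times k$ blocks, so $\sum_If=0$. The sum of $f$ over the occupied sites of $I$ is therefore nonzero. Say that a link crosses if exactly one of its sites is in $I$. A horizontal crossing link spans a site on a vertical edge of $\Gamma$, and similarly with the directions exchanged. By $(*)$, its presence fixes the sense of $\Gamma$.

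Links that do not belong to cycles of the grid $(\alpha,\beta)$ occur in every completion, so they do not cross. Hence for some cycle $\Gamma^*$ of this grid, the sum of $f$ over its vertices and pins in $I$ is nonzero. This cycle has a crossing link in each of its senses. So it meets $\Gamma$, and its sense fixes that of $\Gamma$. Both senses of $\Gamma$ occur, and the claim follows.

\paragraph{The number of independent cycles.}
Take $d$ independent cycles. The sets of vacancies they enclose are nonempty, and any two are nested or disjoint. There are thus at most $2n$ different sets. The cycles enclosing a given set form a nested sequence $\Gamma_1,\dots,\Gamma_t$, listed outwards, and the ring between $\Gamma_1$ and $\Gamma_t$ contains no vacancy. None of the other chosen cycles lies in this ring, since it would enclose the same vacancies or none. Rings belonging to different sets are therefore disjoint.

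Let $(\alpha,\beta)$ be the grid of $\Gamma_1$. By (\ref{charge}), the claim applies to every $\Gamma_i$. The cycles $\Gamma_1,\Gamma_2^*,\dots,\Gamma_{t-1}^*,\Gamma_t$ are independent, and hence disjoint. For $1<i<t$ the cycle $\Gamma_i^*$ meets $\Gamma_i$, so it lies in the ring. It encloses a vacancy, so it surrounds $\Gamma_1$.

We have found $t-2$ disjoint nested cycles around $\Gamma_1$, all on the grid of $\Gamma_1$. The $j$th has at least $8j$ edges, so at least $2j$ faces lie between it and the preceding one. The ring thus has area at least $k^2(t-2)_+^2$. Summing over rings gives $\sum(t-2)_+^2\le N$, and by the Cauchy--Schwarz inequality
\[
d\le4n+\sqrt{2nN}\le6\sqrt\eta\,N .
\]

The Sauer--Shelah lemma \cite{SS} concerns a set of binary strings of length $M$. If no collection of more than $d$ coordinates takes all its possible values, where $0<d\le M$, then there are at most $(eM/d)^d$ strings. Taking $M=k^2N$ and $d=6\sqrt\eta N$ proves Lemma \ref{rec}.

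\subsection{Decomposition into bricks}

For Lemma \ref{list} we show that the part of a configuration not covered by bricks is paid for by redundancy in the sample data. Sites are now unit squares. Definitions and statements for V-rods apply equally to H-rods, with the axes exchanged.

\paragraph{Segments.}
The \emph{residue} of a V-rod is its column modulo $k$, and its \emph{phase} is its lowest row modulo $k$. The rod at a sample point is specified by its orientation and phase. Cut the horizontal lines between rows wherever a V-rod crosses them. Call the remaining maximal intervals, and the top and bottom sides of the box, \emph{segments}. Each V-rod ends on a top segment and a bottom segment. V-rods ending on a common segment have the same phase.

The following count is an elementary form of the height function of \cite{KK}. Suppose that no vacancy touches a segment $S$. Each row along $S$ is then filled by whole H-rods and by ends of V-rods. On either side, the V-rods have consecutive residues starting from the first column of $S$, and their number equals the length of $S$ modulo $k$. On a side of the box one of these two lists is empty, and the statement still holds. One list is thus an initial part of the other, and their lengths differ by a multiple of $k$. Hence:
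\begin{quote}
$(**)$ If some residue occurs exactly once on $S$, the side on which it occurs has at least $k$ and fewer than $2k$ V-rods, and contains every residue.
\end{quote}

The \emph{family} of a V-rod consists of all V-rods with the same top and the same bottom segment. Its rectangle is the smallest rectangle containing it. A V-rod meeting this rectangle cannot cross either segment, so it belongs to the family. If two such rectangles met, an end rod of one would meet the other. So the rectangles of different families of V-rods are disjoint.

For a V-rod $r$, let $U(r)$ consist of the segments of $r$ and of all V-rods sharing a segment with $r$. We call $r$
\begin{itemize}
\item \emph{tied}, if $U(r)\cap U(r')\neq\emptyset$ for another V-rod $r'$ of the same residue;
\item \emph{spoiled}, if it is not tied, and a vacancy touches a segment of $U(r)$ or lies in the rectangle of its family;
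\item \emph{lone}, otherwise.
\end{itemize}
Untied V-rods of one residue have disjoint sets $U$ and disjoint rectangles. So at most $3n$ of them are spoiled, and any translate has at most $6n$ spoiled sample rods. Let $T$ be the number of rods, of either orientation, that are not lone.

\paragraph{Bricks.}
A horizontal \emph{brick} is the rectangle of a family containing a lone V-rod. It has no vacancy. It therefore consists of the $b$ rods of the family, which we call its own rods, and of H-squares between them. Its own rods have consecutive residues, and $b<2k$. Let $u$ of them be lone. Let $e$ be the number of V-rods that are not lone and have the same top segment $S$ as the brick. Then
\begin{equation}\label{defect}
|b-k|\le e,\qquad k-u\le e,\qquad\sum_{\text{bricks}}e\le T .
\end{equation}

To see this, take a lone own rod $r$, and let $r'$ have top segment $S$ but lie outside the brick. The bottom segment of $r'$ belongs to $U(r)$. So no vacancy touches it, and the residue of $r$ does not occur on it. By $(**)$ no residue occurs on it exactly once, and $r'$ is tied. Thus all lone rods with top segment $S$ lie in the brick, and different bricks have different top segments. Applying $(**)$ to $S$ gives $u+e\ge\max(b,k)$, while $u\le\min(b,k)$. This proves (\ref{defect}).

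Call a brick degenerate if $k$ of its own rods form a square. Suppose that a horizontal and a vertical brick overlap. They then share a rod. This rod lies in a square of one brick, and all $k$ rods of that square are own rods of the other, which is therefore degenerate.

Keep all nondegenerate bricks. Discard a degenerate brick if one of its own rods lies in a nondegenerate brick, in which case at least $k$ of them do. Otherwise shrink it to a square of its own rods. The rectangles kept are disjoint. Each degenerate brick leaves at most $b-k\le e$ own rods outside them. Altogether at most $2T$ rods lie outside them.

\paragraph{Choice of the translate.}
Now choose the translate uniformly at random. Break up a nondegenerate brick unless exactly one of its own rods is a sample rod. Breaking up means that we keep only its squares, each regarded as a rectangle of the opposite type with $k$ own rods. By (\ref{defect}) this has probability at most $1-u/k\le e/k$.

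Call the resulting disjoint rectangles \emph{pieces}. A horizontal piece has exactly one sample V-rod, its \emph{head}, and one sample point in each H-square. Its sample points form a consecutive run on one sample row. Sample points outside the pieces are called \emph{loose}. Define
\begin{equation}
Y=\sum_{\text{sample lines}}\#\{\text{sites of the line outside the pieces}\}
+\sum_{\text{pieces}}|b-k|+k\,\#\{\text{loose points}\}.
\end{equation}
Before any brick is broken, at most $2kT+n$ sites are outside, and each contributes $3/k$ to the mean of $Y$. Breaking a brick adds at most $6k$. The mean of $Y$ is therefore at most $13T+n$. The mean number of sample rods that are not lone is $T/k$. Hence some translate satisfies
\begin{equation}\label{Y}
Y\le13k\tau+79kn,
\end{equation}
where $\tau$ is the number of tied sample rods. We use this translate.

\paragraph{Alignment of the pieces.}
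Let $(x_P,y_P)$ be the lower left site of a piece $P$, and let $\|\cdot\|$ denote distance to $k\Z$. Suppose that $P'$ follows $P$ on a sample row. Modulo $k$, the difference $x_{P'}-x_P$ is the number of sites between them, plus $b-k$ if $P$ is horizontal. The same holds on sample columns. We regard the left and bottom walls as preceding all pieces, and define two sums.
\begin{itemize}
\item In $D_1$, each horizontal piece $P$ contributes $\|y_P-y_Q\|$ for each sample column through it, where $Q$ is the preceding \emph{horizontal} piece on that column.
\item In $D_2$, each horizontal piece $P$ contributes $\|x_P-x_Q\|$, where $Q$ is the preceding piece on its sample row.
\end{itemize}
Vertical pieces contribute in the same way. By the triangle inequality, $D_1\le Y$ and $D_2\le Y$. With $\gamma=\ln k/(156k)$, eq.~(\ref{Y}) gives
\begin{equation}\label{wt}
k^{\tau/4}\exp\Big[-\gamma\Big(D_1+D_2+\sum_{\text{pieces}}|b-k|+k\,\#\{\text{loose points}\}\Big)\Big]\ge k^{\tau/4}e^{-3\gamma Y}\ge k^{-2n}.
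\end{equation}

\subsection{Counting the sample data}

In this subsection $\nu=m-C_2$, $\Lambda=k/\nu$ and $\Delta=\lfloor\Lambda\rfloor$. Note that $\gamma\Delta\to\infty$ as $k\to\infty$.

\paragraph{Tied rods.}
Given the positions and orientations of the $\tau$ tied sample rods, their phases have at most
\begin{equation}\label{tied}
C^{\tau+\sqrt N}k^{\tau/2}
\end{equation}
possible values. Indeed, each tied sample V-rod is joined to another through at most two auxiliary V-rods, with successive rods sharing a segment. Mark all these rods. Each meets one sample row. Their order along these rows is given by a word of length at most $3\tau+\sqrt N$ in the letters ``sample'', ``auxiliary'' and ``end of row''.

The sample rows cut the box into bands. In each band, join every segment to the neighbouring sample rows along the axes of the marked rods that end on it. Different segments give disjoint connected sets. So the partition of the marked ends according to their segments is non-crossing, and $q$ ends have at most $4^q$ such partitions. There are thus at most $C^{\tau+\sqrt N}$ patterns of connection, counting both orientations. In each of them the tied sample rods fall into classes of size at least two, with one phase per class. This proves (\ref{tied}).

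\paragraph{Records.}
Consider a horizontal piece $P$, and write $x_P\equiv i$ with $-k<i\le0$. An H-square preceded by $s$ own rods has phase $i+s$. It lies to the left of the head exactly when $i+s\le0$. Put
\[
\tilde\imath=\Delta\lfloor i/\Delta\rfloor,\qquad j=\lfloor|b-k|/\Delta\rfloor,\qquad K=k+(j+2)\Delta .
\]
Read from left to right, the integers $i+s$ form a nondecreasing sequence in $[\tilde\imath,\tilde\imath+K)$.

The \emph{record} of the configuration consists of the following.
\begin{enumerate}
\item Its pattern: the partition of the sample points into horizontal runs, vertical runs and loose points, with the positions and orientations of the tied sample rods.
\item The phases of the tied sample rods.
\item The state of every other loose point, which has at most $2k+1$ values.
\item For each horizontal piece, $y_P$ modulo $k$, the numbers $\tilde\imath$ and $j$, and the sequence of values $i+s$ for the squares whose sample rod is not tied. Vertical pieces are treated likewise.
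\end{enumerate}
The record determines the sample data. In particular, the head has phase $y_P$, and an untied head is located in its run by the signs of the numbers $i+s$.

Give the record the weight on the left of (\ref{wt}), with two changes. Replace $|b-k|$ by $j\Delta$. In $D_2$, use the recorded coordinates, rounded or exact, and replace each term $\|\cdot\|$ by $(\|\cdot\|-2\Delta)_+$. The weight now depends only on the record, and is still at least $k^{-2\eta N}$. There are only $k^2$ translates. So Lemma \ref{list} follows if the total weight of all records on a given translate is at most $\Lambda^NC^{\sqrt N}$.

\paragraph{Summation.}
Fix the pattern and the tied phases. A piece with $q$ untied squares has at most $\binom{K+q-1}q$ sequences. Next sum over the rounded coordinates $\tilde\imath$, from last to first along each sample line. Each sum is at most $C$, because $\gamma\Delta\ge1$. Then sum over the $y_P$ of the horizontal pieces from the top down, and over the $x_P$ of the vertical pieces from right to left. For a run of $\ell$ points, H\"older's inequality gives, for any $y_1,\dots,y_\ell$,
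\[
\sum_{y\bmod k}e^{-\gamma(\|y-y_1\|+\dots+\|y-y_\ell\|)}\le\sum_{y\bmod k}e^{-\gamma\ell\|y\|}\le1+\frac2{\gamma\ell}.
\]
If the head is tied, its phase is already fixed and this factor is replaced by $1$.

Attach a further factor $1/\Lambda$ to every sample point, and set aside the factor $C^{\sqrt N}$ of (\ref{tied}). A tied point, summed over its two orientations, then has weight at most
\[
\zeta=Ck^{3/4}/\Lambda=C\nu k^{-1/4}.
\]
Our bound for a pattern is now a product over its runs and loose points. We add up the factors of all possible kinds of part.

Loose points contribute at most $\zeta+(2k+1)k^{-1/156}/\Lambda$, which tends to zero as $k\to\infty$.

Consider runs with an untied head and $q$ untied squares, so that $\ell\ge q+1$. Inserting any number of tied points gives a factor at most $(1-\zeta)^{-q-2}$. With $\xi=1/[\Lambda(1-\zeta)]$, these runs contribute at most
\begin{align*}
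C\sum_{j\ge0}e^{-\gamma\Delta j}\sum_{q\ge0}\binom{K+q-1}q\xi^{q+1}\Big(1+\frac2{\gamma(q+1)}\Big)
&\le C\sum_{j\ge0}e^{-\gamma\Delta j}\Big(\xi+\frac2{\gamma k}\Big)(1-\xi)^{-K}\\
&\le\frac{Ce^\nu}{\ln k}=Ce^{-C_2}.
\end{align*}
The first step uses the binomial series and its integral. The second uses $K/\Lambda\le\nu+j+2$ and $\nu(\zeta+1/\Lambda)\to0$, which give $(1-\xi)^{-K}\le Ce^{\nu+2j}$.

A run with a tied head contains at least one tied point. Its insertion factor is at most $(1-\zeta)^{-q-1}-1\le2^{q+2}\zeta$. These runs contribute at most
\[
C\zeta\sum_{j\ge0}e^{-\gamma\Delta j}(1-2/\Lambda)^{-K}\le C\zeta e^{2\nu},
\]
which also tends to zero.

Choose $C_2$ large and then $k$ large, so that the three contributions add up to at most $1$. Scan the sample points row by row from the lower left. The first unused point is always loose or the first point of a run. A pattern is therefore determined by the list of the kinds of its parts, and no such list is a proper initial part of another. By Kraft's inequality, the sum of the products over all patterns is at most $1$. This proves Lemma \ref{list}, and with it Theorem \ref{up}.

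\section{The high density transition}

We can now prove Theorem \ref{main}. Take
\[
\kappa=e^{-C_1-C_2-2},\qquad\theta_0=1-\kappa,\qquad w_0=\theta_0\frac{\ln k}k,\qquad\eta=\frac1{(21\,m\ln k)^2},
\]
and write $G=\ln[k/(m-C_2)]$. For large $k$, Theorem \ref{low} gives $g(w_0)\ge G+2/m$. Since $w_0<1$, Theorem \ref{up} shows that the configurations with $n\le\eta N$ have total weight at most $\exp[N(G+1/m)+o(N)]$. Their probability is thus at most $e^{-N/m+o(N)}$. Hence $\epsilon(w)\ge\epsilon(w_0)\ge\eta/k^2$ for all $w\ge w_0$, which is the stated bound.

If the first relation in (\ref{conj}) holds, then $w^*>w_0$ for large $k$, and $\epsilon_2\ge\epsilon(w_0)$. As $\epsilon_1\le1$, we get $k^3\epsilon_2/\epsilon_1\to\infty$. This contradicts the second relation, and completes the proof.

Moving the transition point does not rescue the picture of \cite{SDR}. A fall of the vacancy density below every power of $1/k$ can only occur at $w\le w_0$. There $g_{nem}(w)\le[\theta_0+o(1)]\,g(w)$, so the phase on the other side of such a jump would not be described by aligned rods.

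The tangent construction also misses more than the exponentially small corrections estimated in \cite{SDR}. In the range of Theorem \ref{low} we have $g_{nem}(w)\le G$, and Theorem \ref{up} with $\eta=1/k$ gives $g(0)\le G+1/m$. Therefore, for $m^{-1/3}\le\kappa\le1-\theta_0$ and $w=(1-\kappa)k^{-1}\ln k$,
\begin{equation}
g(w)-\max\{g_{nem}(w),\,g(0)\}\ \ge\ \frac{\ln(1/\kappa)-C_1-C_2-1}{\ln\ln k}\ >\ 0 .
\end{equation}

Our proof needs $\ln\ln k$ to be large, so it says nothing about the rod lengths used in simulations. Nor does it give an upper bound on $\epsilon$, or identify the equilibrium state. In the trial state the strips are slightly tilted, and the vacancies are not grouped into molecules. Their density is of order $1/(\kappa k^2\ln\ln k)$, which we expect to be the true order for small fixed $\kappa$. This would leave room for a first-order transition out of the nematic phase, at which the vacancy density changes only by logarithmic factors. It remains open whether such a tilted state is a separate phase, ending at a third transition where the vacancies bind.

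\end{document}
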